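\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremroman}{Theorem}
\renewcommand{\thetheoremroman}{\Roman{theoremroman}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X_\phi}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}

\title[Unbounded multiplicity for Gross--Pitaevskii equations]{Unbounded multiplicity of solutions for Gross--Pitaevskii equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary Gross--Pitaevskii equations on a closed manifold of dimension $N\ge3$, with momentum prescribed along a solenoidal field $X$. For every nonzero $X$, every nonzero momentum and every nondegenerate coercive Ginzburg--Landau potential, symmetric or not, the number of solutions tends to infinity as the core size $\eps$ tends to zero. More precisely, their energies have uniformly bounded gaps up to a level of order $(|\log\eps|/\log|\log\eps|)^{2/(N+2)}$. If the potential has a rotational symmetry, or if $X$ is a Killing field, there are infinitely many solutions for every $\eps$. This improves a theorem of Corona, Nardulli, Oliver-Bonafoux and Orlandi, which gives a fixed finite number of solutions for co-exact fields and small momenta.
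\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N\ge3$, and let $X\not\equiv0$ be a smooth divergence-free vector field on $M$. For $\eps\in(0,1)$ we look for $u\colon M\to\C$ and $\lambda\in\R$ solving the \emph{Gross--Pitaevskii equation}
\begin{equation}\label{GP}\tag{GP}
\lambda|\log\eps|\,i\,g(X,\nabla u)=\Delta u-\eps^{-2}\nabla W(u).
\end{equation}
The model potential is $W(z)=\frac14(1-|z|^2)^2$. In $\R^N$, with $X$ constant, \eqref{GP} describes traveling waves such as the vortex rings of \cite{BOS}. The \emph{energy} and the \emph{momentum} are
\[
E_\eps(u)=\frac1{\pi|\log\eps|}\int_M\Big(\frac12|\nabla u|^2+\frac{W(u)}{\eps^2}\Big),\qquad
\Phi(u)=\frac1{2\pi}\int_M g(j(u),X),
\]
where $j(u)=u^1\nabla u^2-u^2\nabla u^1$. Put $\X=\{u\in W^{1,2}(M,\C):\Phi(u)=\phi\}$. A \emph{solution with momentum $\phi$} is a map $u\in\X$ of class $C^2$ that solves \eqref{GP} for some $\lambda$. If $W$ has subcritical growth, these maps are the critical points of $E_\eps|_{\X}$. We assume throughout that $W\colon\C\to[0,\infty)$ is of class $C^2$ and satisfies:
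\begin{itemize}
\item[(W1)] (Nondegeneracy) $W^{-1}(0)=\Sp^1$ and $\liminf_{|z|\to1}W(z)/(1-|z|)^2>0$.
\item[(W2)] (Coercivity) There are $\alpha_c,R_c>0$ such that $\nabla W(z)\cdot z\ge\alpha_c|z|^2$ for $|z|\ge R_c$.
\end{itemize}

The multiplicity problem in this setting was studied by Corona, Nardulli, Oliver-Bonafoux and Orlandi \cite{CNOO}. They assume in addition that $W$ is subcritical, that $X$ is co-exact, and that the set $\Sigma$ where $|X|$ is maximal is a strong deformation retract of a tubular neighborhood. For small $\phi>0$, and then small $\eps$, their main theorem gives $\mathrm{cat}(\Sigma)$ critical points. If all critical points are nondegenerate, it gives $\mathcal P_1(\Sigma)$ of them, the sum of the Betti numbers of $\Sigma$. We remove these additional hypotheses, including the smallness of $\phi$, and show that the number of solutions is unbounded.

\begin{theoremroman}[Main result]\label{main}
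Let $W$ satisfy \textup{(W1)} and \textup{(W2)}, and let $\phi\ne0$. There are $C^*\ge1$ and $\eps^*>0$, depending only on $M,g,X,W,\phi$, with the following property. For every $\eps\in(0,\eps^*)$ and every
\[
0\le\Lambda\le\frac1{C^*}\Big(\frac{|\log\eps|}{\log|\log\eps|}\Big)^{\frac2{N+2}},
\]
there is a solution $u$ with momentum $\phi$ such that
\[
\Lambda\le E_\eps(u)\le\Lambda+C^*.
\]
In particular, there are at least $c\,(|\log\eps|/\log|\log\eps|)^{2/(N+2)}$ solutions with momentum $\phi$ and pairwise distinct energies, where $c>0$ does not depend on $\eps$.
\end{theoremroman}

In the presence of a symmetry, $\eps$ need not be small.

\begin{theoremroman}[Infinitely many solutions]\label{inf}
Let $W$ satisfy \textup{(W1)} and \textup{(W2)}. Assume that either
\begin{itemize}
\item[(a)] $W(e^{2\pi i/m}z)\equiv W(z)$ for some integer $m\ge2$, or
\item[(b)] $X$ is a Killing field.
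\end{itemize}
Then for every $\eps\in(0,1)$ and every $\phi\ne0$ there is a sequence of solutions with momentum $\phi$ whose energies tend to infinity.
\end{theoremroman}

\begin{remark}[Comparison with \cite{CNOO}]
Under the hypotheses of \cite{CNOO}, the numbers $\mathrm{cat}(\Sigma)$ and $\mathcal P_1(\Sigma)$ are finite and independent of $\eps$. Theorem~\ref{main} therefore implies both lower bounds, for every $\phi\neq0$ and with no nondegeneracy assumption on the critical points. It covers fields that are not co-exact, a case left open there. It also covers the model potential in dimensions $N\ge4$, where it is not subcritical. No result of \cite{CNOO} is used below.
\end{remark}

\begin{remark}[Geometrically distinct solutions]
Our solutions are distinguished by their energies, so no two of them are related by a symmetry of the problem. This matters for radial $W$, where a single solution produces a circle of solutions $e^{i\theta}u$. If $X$ is Killing with flow $\mathfrak g$, then $\Psi(x,t)=u(\mathfrak g(-\lambda t)x)$ solves $i|\log\eps|\Psi_t+\Delta\Psi=\eps^{-2}\nabla W(\Psi)$. Theorem~\ref{inf} thus gives infinitely many geometrically distinct traveling waves of each nonzero momentum. This answers a question raised in the introduction of \cite{CNOO}.
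\end{remark}

\begin{remark}[What is not proved]
We do not know whether there are infinitely many solutions for a fixed $\eps$ when neither (a) nor (b) holds. We do not claim that the rate in Theorem~\ref{main} is optimal. Moreover, \cite{CNOO} describes low-energy solutions concentrating near $\Sigma$, whereas our argument does not locate the vortices.
\end{remark}

We close with related work and the origin of the methods. Multiplicity for planar Ginzburg--Landau problems goes back to Almeida and Bethuel \cite{AB}. Periodic traveling waves of prescribed speed are studied in \cite{MR}. Without a momentum constraint, Stern \cite{Stern} constructed a min-max solution on any closed manifold, and we adapt his sweepout and his use of reflection and Hodge decomposition. For the Allen--Cahn equation with an \emph{even} potential, Gaspar and Guaraco \cite{GG} proved that the number of solutions tends to infinity. Their min-max values, like ours, are modelled on the widths of Gromov and Guth \cite{Guth}.

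Theorem~\ref{inf} combines an a priori bound with classical equivariant arguments. The main difficulty lies in Theorem~\ref{main}, where there is no symmetry. We treat it as a perturbation from symmetry, in the tradition of \cite{BB,Rab,Struwe}. We use a deformation of the type introduced by Bolle \cite{Bolle}, and a monotonicity and covering argument that comes from Bethuel, Brezis and Orlandi \cite{BBO}.

\subsection*{Organization of the paper}
Section~\ref{sec:not} fixes notation and Section~\ref{sec:out} outlines the proof. Section~\ref{sec:fun} sets up the functionals, and Section~\ref{sec:test} constructs test maps. Section~\ref{sec:sym} compares $E_\eps$ with an invariant functional, whose widths are estimated in Section~\ref{sec:wid}. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:inf}. Appendix~\ref{app} contains a local energy bound.

\section{Notation and Preliminaries}\label{sec:not}

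\subsection{Our setting}
We regard $H=W^{1,2}(M,\C)$ as a real Hilbert space and write
\[
\D=\{u\in H:|u|\le1\},\qquad Xu=g(X,\nabla u),\qquad \ell=|\log\eps|,\qquad \eta=\frac{\log\ell}{\ell}.
\]
The dot denotes the real inner product of $\C$. Unless stated otherwise, the constants $C,c>0$ depend only on $M,g,X,W,\phi$. In Sections~\ref{sec:test}--\ref{sec:main}, $\eps$ is smaller than a threshold depending on the same data.

The maps $u\mapsto u/\max(|u|,a)$, for $a>0$, are continuous on $H$, and multiplication is continuous on $\D\times\D$. Both facts follow from dominated convergence and the continuity of scalar truncations in $W^{1,2}$.

Since $\operatorname{div}X=0$,
\begin{equation}\label{dPhi}
\dd\Phi(u)v=-\frac1\pi\int_M iXu\cdot v,\qquad \dd\Phi(u)u=2\Phi(u).
\end{equation}
Hence $\X$ is a closed smooth submanifold of $H$ for $\phi\ne0$.

We fix a \emph{flow box}: a chart with coordinates $(y,x)\in\R\times\R^{N-1}$, where $|y|,|x|<2r_0<1$, in which $X=\partial_y$ and $g$ is comparable to the Euclidean metric. As $X$ is divergence-free, the volume form is $\rho(x)\,\dd y\,\dd x$ with $\rho$ independent of $y$.

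\subsection{Topological and analytic tools}
The torus $(\Sp^1)^k$ acts freely on $Z_k=(\Sp^3)^k\subset(\C^2)^k$, with quotient $B_k=(\C P^1)^k$. For $k=0$ both spaces are points. A map $h$ from $Z_k$ to a complex vector space is \emph{equivariant} if
\[
h(\zeta_1b_1,\dots,\zeta_kb_k)=\zeta_1\cdots\zeta_k\,h(b_1,\dots,b_k)\qquad\text{for all }\zeta_1,\dots,\zeta_k\in\Sp^1.
\]

\begin{lemma}[A Borsuk--Ulam property]\label{BU}
Every continuous equivariant map $Z_k\to\C^k$ has a zero.
\end{lemma}
\begin{proof}
Such a map is a section of $\mathcal O(1,\dots,1)^{\oplus k}$ over $B_k$. This bundle has Euler number $k!\ne0$.
\end{proof}

\begin{theorem}[Jerrard--Soner {\cite[Theorem 5.2]{JS}}]\label{JS}
Let $U\subset\R^N$ be a ball, let $\eps_n\to0$, and let $u_n\in W^{1,2}(U,\C)$ be such that
\[
L=\limsup_{n\to\infty}\frac1{|\log\eps_n|}\int_U\big(|\nabla u_n|^2+\eps_n^{-2}(1-|u_n|^2)^2\big)<\infty.
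\]
Then the Jacobians $J(u_n)=\frac12\dd j(u_n)$ are precompact in $(C_c^{0,1/2}(U))^*$, and every limit point is a measure of mass at most $C(N)L$.
\end{theorem}

\section{Outline of the proof}\label{sec:out}

For general $W$, replacing $u$ by $e^{i\theta}u$ can multiply the potential energy by a fixed factor. Thus $E_\eps$ is not a small perturbation of a phase-invariant functional. The proof of Theorem~\ref{main} gets around this in three steps.

First, we introduce a phase-invariant functional $P$ on $H$, with a radial potential and a penalized constraint, such that $P\le E_\eps$ on $\X$. At its critical points the potential carries only a fraction $O(\eta)$ of the energy. Using this, we deform any map $u$ of moderate energy into a map in $\X$ whose energy $E_\eps$ exceeds $P(u)$ by a relative error $O(\eta)$.

Second, we show that the equivariant widths $\gamma_k$ of $P$ satisfy $\gamma_k\ge ck^{2/N}$ and $\gamma_{k+1}\le\gamma_k+C$.

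Third, suppose that $E_\eps|_{\X}$ has no critical value near $\gamma_k$. Then an almost optimal equivariant family can be pushed below $\gamma_k$, one skeleton of $B_k$ at a time. Each of the $2k+1$ stages loses $O(\eta\gamma_k)$, so we reach a contradiction as long as $k\eta\gamma_k$ is small.

\section{Functional setting}\label{sec:fun}

Our radial comparison potential is
\[
W_0(z)=(1-|z|^2)^2\quad\text{for }|z|\le2,\qquad W_0(z)=6|z|^2-15\quad\text{for }|z|\ge2.
\]
Its gradient is globally Lipschitz, and $(1-|z|)^2\le W_0(z)\le C(1-|z|)^2$.

We also modify $W$ at infinity. For $R\ge\max(2,R_c)$, take a smooth nonincreasing function $\chi$ equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Take $m_R\ge\alpha_c$ such that $W(z)\le m_R|z|^2$ for $R\le|z|\le R+1$, and set
\[
W_R(z)=\chi(|z|)W(z)+(1-\chi(|z|))\,m_R|z|^2.
\]
Then $W_R$ has bounded second derivatives and satisfies (W2) with the same constants. Let $E^R_\eps$ be the corresponding energy. There is $K\ge1$, independent of $R$, such that
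\begin{equation}\label{K}
W_0\le KW_R\quad\text{on }\C,\qquad W_R=W\le KW_0\quad\text{on }\{|z|\le2\}.
\end{equation}
The first inequality follows from (W1) and from (W2) integrated along rays. The second holds because $W$ and $\nabla W$ vanish on $\Sp^1$.

For $s\in[1/K,K]$ define the phase-invariant quantities
\[
e_s(u)=\frac1{\pi\ell}\Big(\frac12|\nabla u|^2+\frac s{\eps^2}W_0(u)\Big),\quad
G_s(u)=\int_Me_s(u),\quad
P_s(u)=G_s(u)+\ell^{18}(\Phi(u)-\phi)^2.
\]
We omit the index when $s=1/K$. Note that $e\le e_s\le K^2e$. By \eqref{K},
\begin{equation}\label{sand}
P\le E_\eps^R\quad\text{on }\X,\qquad E^R_\eps(u)\le P_K(u)\quad\text{if }|u|\le2.
\end{equation}
The gradients of $E^R_\eps$ and $P_s$ are Lipschitz on bounded subsets of $H$, and the sublevels of these functionals are bounded. By \eqref{dPhi}, the critical points of $E^R_\eps|_{\X}$ and of $P_s$ solve an equation
\begin{equation}\label{eq}
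\Delta u=\nabla U(u)+i\mu Xu,\qquad \mu\in\R,
\end{equation}
with $U=\eps^{-2}W_R$ and $U=s\eps^{-2}W_0$ respectively. They are of class $C^2$ by elliptic regularity, and they satisfy
\begin{equation}\label{mod}
\tfrac12\Delta|u|^2=|\nabla u|^2+\nabla U(u)\cdot u+\mu\,u\cdot iXu\ge\nabla U(u)\cdot u-C\mu^2|u|^2.
\end{equation}

\begin{lemma}[Compactness]\label{PS}
Fix $\eps$ and $R$. Then $E^R_\eps|_{\X}$ satisfies the Palais--Smale condition. Moreover, if $s_n\in[1/K,K]$, $P_{s_n}(u_n)$ is bounded and $\nabla P_{s_n}(u_n)\to0$, then $(u_n)$ has a convergent subsequence.
\end{lemma}
\begin{proof}
In both cases the sequence is bounded in $H$. In the first case $\dd E_\eps^R(u_n)-\lambda_n\dd\Phi(u_n)\to0$, and testing with $u_n$ shows that $\lambda_n$ is bounded. Hence in both cases $-\Delta u_n+u_n=f_n+o(1)$ in $H^*$, with $f_n$ bounded in $L^2$. We conclude because $L^2$ embeds compactly in $H^*$.
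\end{proof}

Consequently, if $E^R_\eps|_{\X}$ has no critical value in $[\Lambda_1,\Lambda_2]$, its negative gradient flow carries the sublevel $\Lambda_2$ into the sublevel $\Lambda_1$ in a fixed finite time.

\begin{lemma}[Removing the modification]\label{apriori}
Fix $\eps\in(0,1)$, $\phi\ne0$ and $L>0$. If $R$ is large enough, every critical point $u$ of $E^R_\eps|_{\X}$ with $E^R_\eps(u)\le L$ satisfies $|u|\le R$. It is therefore a solution with momentum $\phi$, and $E_\eps(u)=E^R_\eps(u)$.
\end{lemma}
\begin{proof}
Here the constants may depend on $\eps$ and $L$, but not on $R$. By \eqref{K}, $\|u\|_H\le C$. Let $\zeta$ equal $1$ on $[0,a]$, vanish on $[2a,\infty)$ and be affine in between. By Sobolev's inequality,
\[
\Big|\int_M(1-\zeta(|u|))\,g(j(u),X)\Big|\le C\Big(\int_{\{|u|>a\}}|u|^2\Big)^{1/2}\le Ca^{-2/(N-2)}.
\]
Fix $a$ so that the right-hand side is at most $\pi|\phi|$, and let $R\ge2a$. Testing \eqref{eq} with $\zeta(|u|)u$ gives
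\[
\mu\int_M\zeta(|u|)\,g(j(u),X)=\int_M\nabla u\cdot\nabla(\zeta(|u|)u)+\eps^{-2}\int_M\zeta(|u|)\nabla W(u)\cdot u .
\]
The right-hand side is bounded, and the integral on the left has modulus at least $\pi|\phi|$. Thus $|\mu|\le C$. By \eqref{mod} and (W2), $f=1+|u|^2$ satisfies $\Delta f\ge-Cf$. The local bound for subsolutions \cite[Theorem 8.17]{GT} gives $\sup f\le C\|f\|_{L^{N/(N-2)}}\le C$.
\end{proof}

\section{Sweepouts and vortex rings}\label{sec:test}

For $t\in[0,1]$ let $T_tu=(1-t)u+tu/\max(1,|u|)$.

\begin{lemma}[Truncations, products and dilations]\label{prod}
Let $s\in[1/K,K]$.
\begin{itemize}
\item[(i)] For $u\in H$ we have $G_s(T_tu)\le G_s(u)$ and $|\Phi(T_tu)-\Phi(u)|\le C\eps\ell\,G_s(u)$.
\item[(ii)] For $u,v\in\D$ we have $e_s(uv)^{1/2}\le e_s(u)^{1/2}+e_s(v)^{1/2}$ almost everywhere, and
\[
|\Phi(uv)-\Phi(u)-\Phi(v)|\le C\eps\ell\,G_s(u)^{1/2}G_s(v)^{1/2}.
\]
\item[(iii)] For $u\in\D$ and $\theta\in[\frac12,\frac32]$ we have
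\[
G_s(\theta u)^{1/2}\le\max(1,\theta)\,G_s(u)^{1/2}+C|\theta-1|\,\eps^{-1}\ell^{-1/2}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $T_t$ is the composition with a $1$-Lipschitz map of $\C$ that does not increase $W_0$. Moreover $j(\theta u)=\theta^2j(u)$ for every real function $\theta$. Hence $|j(T_tu)-j(u)|\le2(|u|-1)_+|\nabla u|\le C\eps\ell\,e_s(u)$.

(ii) Use $|\nabla(uv)|\le|\nabla u|+|\nabla v|$, $1-|uv|^2\le(1-|u|^2)+(1-|v|^2)$ and
\[
j(uv)-j(u)-j(v)=-(1-|v|^2)j(u)-(1-|u|^2)j(v).
\]

(iii) Use $\big|1-\theta^2|u|^2\big|\le(1-|u|^2)+|\theta^2-1|$.
\end{proof}

We will need to move the vortices of our test maps away from those of a given map. Put $\delta=\ell^{-4}$. A \emph{shear} is a function $\tau\in C^1(\R)$ with $0\le\tau\le\delta$ and $|\tau'|\le4$; shears carry the $C^1$ topology. A set $I\subset\R$ is \emph{thin} if it is a union of at most $3\ell$ intervals of length $2\delta$. For measurable functions $\alpha\colon M\to\R$ and $\xi\colon M\to[-1,1]$, and for $a\in\R$, define
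\[
\Omega_{\alpha,\xi}(a,\tau,I)=\{|\alpha+\tau(\xi)-a|<\delta^2\}\cap\{\xi\notin I\}\subset M.
\]

\begin{lemma}[Sweepouts]\label{sweep}
There are functions $\alpha,\xi$ as above, a continuous $\Sp^1$-invariant function $a\colon\Sp^3\to\R$, and maps $w_{b,\tau}\in\D$ with the following properties. The map $w_{b,\tau}$ depends continuously on $b\in\Sp^3$ and on the shear $\tau$, and it is equivariant in $b$. For every thin set $I$,
\[
G(w_{b,\tau})\le C,\qquad|\Phi(w_{b,\tau})|\le C,\qquad\int_{M\setminus\Omega_{\alpha,\xi}(a(b),\tau,I)}e(w_{b,\tau})\le C\eta .
\]
\end{lemma}
\begin{proof}
Take a bi-Lipschitz triangulation of $M$ and a generic piecewise affine map from it to $\C\times\R$. As $N\ge3$, this map has rank $3$ on each $N$-simplex. We obtain a Lipschitz map $(f,\xi)\colon M\to\C\times\R$, with $|f|,|\xi|\le1$, that pushes the volume forward to a measure of bounded density. For $f_\tau=f+\tau(\xi)$, the map $(f_\tau,\xi)$ satisfies the same density bound and is uniformly Lipschitz. For $b=(b',b'')\in\Sp^3$ put
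\[
w_{b,\tau}=\frac{b'+b''f_\tau}{\max(|b'+b''f_\tau|,\eps)} .
\]
Let $\alpha=\operatorname{Re}f$. Let $a(b)=\operatorname{Re}(-b'/b'')$ when $|b''|\ge1/5$, and extend $a$ continuously to $\C P^1$.

If $|b''|\le1/5$, then $|b'+b''f_\tau|\ge1/2$. In this case $\ell e(w_{b,\tau})\le C$ and the claims are clear. Otherwise, with $z=-b'/b''$,
\[
\ell e(w_{b,\tau})\le C\max(|f_\tau-z|,\eps)^{-2}.
\]
By the density bound, the right-hand side has integral at most $C\ell$, and its square root has integral at most $C$. This gives the first two estimates. Its integral over $\{|f_\tau-z|\ge\delta^2\}$ is at most $C\log\ell$, and its integral over $\{\xi\in I\}$ is at most $C|I|\ell\le C$. These two sets cover the complement of $\Omega_{\alpha,\xi}(a(b),\tau,I)$.
\end{proof}

Fix $A\ge1+|\phi|$, independent of $\eps$, such that $|\Phi(w_{b,\tau})|\le A$. In the next lemma the flow box coordinates $y$ and $x_1$ are extended by zero to $M$.

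\begin{lemma}[Vortex rings with prescribed momentum]\label{ring}
There are maps $v_{\sigma,\tau}\in\D$, depending continuously on $\sigma\in[-A,A]$ and on the shear $\tau$, such that $v_{0,\tau}=1$ and, for every thin set $I$,
\[
\Phi(v_{\sigma,\tau})=\sigma,\qquad G(v_{\sigma,\tau})\le C|\sigma|^{1/2},\qquad\int_{M\setminus\Omega_{y,x_1}(0,\tau,I)}e(v_{\sigma,\tau})\le C\eta .
\]
\end{lemma}
\begin{proof}
Let $n\ge1$ be an integer and $r\in[0,r_0]$. Put $d=r-|x|$ and $\chi=\min(1,d/\eps)$. On the sheared double cone $\{|y+\tau(x_1)|<d\}$ define
\[
v=1-\chi+\chi e^{i\vartheta},\qquad\vartheta=\pi n\Big(1+\frac{y+\tau(x_1)}d\Big),
\]
and let $v=1$ elsewhere on $M$. For fixed $\eps$ and $n$ these maps are uniformly Lipschitz and lie in $\D$. By dominated convergence they depend continuously on $(r,\tau)$.

On each line in the $y$ direction that meets the cone, $v$ winds $n$ times around a circle of radius $\chi$. Hence $\int iv\cdot\partial_yv\,\dd y=2\pi n\chi^2$, and
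\[
\Phi(v)=q(r):=n\int_{\{|x|<r\}}\chi^2\rho\,\dd x .
\]
The function $q$ is continuous, strictly increasing and independent of $\tau$. We have $q(r)\ge cnr^{N-1}$ for $r\ge2\eps$, and $q(r)\ge cnr^{N+1}\eps^{-2}$ for $r\le2\eps$. Fix $n$, independently of $\eps$, so that $q(r_0)\ge A$. For $\sigma\ge0$ let $v_{\sigma,\tau}$ be the map $v$ with $r=q^{-1}(\sigma)$, and let $v_{-\sigma,\tau}$ be its complex conjugate.

On the cone, $\ell e(v)\le C\max(d,\eps)^{-2}$. So the integral of $\ell e(v)$ over $\{x\in S\}$, for $S\subset\{|x|<r\}$, is at most
\begin{equation}\label{cone}
C\int_S\frac{d}{\max(d,\eps)^2}\,\dd x .
\end{equation}
We now use $N\ge3$. If $r\ge2\eps$, then $G(v)\le Cr^{N-2}\le Cq(r)^{1/2}$. If $r\le2\eps$, then $G(v)\le Cr^N\eps^{-2}\le Cr^{(N+1)/2}\eps^{-1}\le Cq(r)^{1/2}$.

A point of the cone outside $\Omega_{y,x_1}(0,\tau,I)$ satisfies $d\ge\delta^2$ or $x_1\in I$. For $S=\{d\ge\delta^2\}$, the quantity \eqref{cone} is at most $C\log\ell$. A sphere of radius at most $1$ in $\R^{N-1}$ meets a slab of width $2\delta$ in a set of $(N-2)$-dimensional measure at most $C\delta^{1/2}$. For $S=\{x_1\in I\}$, the quantity \eqref{cone} is therefore at most $C\ell^2\delta^{1/2}=C$.
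\end{proof}

\begin{lemma}[Continuous choice of a shear]\label{select}
Let $k\le\ell+1$ and let $\alpha,\xi$ be as above. Let $\beta\mapsto a_\beta\in\R$ and $\beta\mapsto e_\beta\in L^1(M)$ be continuous on $B_k$, with $e_\beta\ge0$ and $\int_Me_\beta\le\ell$. Then there are shears $\tau_\beta$, depending continuously on $\beta$, and thin sets $I_\beta$ such that
\[
\int_{\Omega_{\alpha,\xi}(a_\beta,\tau_\beta,I_\beta)}e_\beta\le1\qquad\text{for all }\beta\in B_k.
\]
\end{lemma}
\begin{proof}
For fixed $\beta$, the sets $\{|\alpha+t-a_\beta|<2\delta^2\}$ with $t\in4\delta^2\Z\cap[0,\delta]$ are disjoint, and there are at least $1/(4\delta)$ of them. On one of them $e_\beta$ has integral at most $4\delta\ell$. By continuity, there are a finite open cover $(U_i)$ of $B_k$ and numbers $t_i\in[0,\delta]$ such that
\[
\int_{\{|\alpha+t_i-a_\beta|<\delta^2\}}e_\beta\le5\delta\ell\qquad\text{for }\beta\in U_i.
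\]
Since $\dim B_k=2k$, after refining the cover each point lies in at most $2k+1$ of the $U_i$. Let $(\chi_i)$ be a subordinate partition of unity.

Divide $[-1,1]$ into consecutive intervals of lengths $2\chi_i(\beta)$. Let $\tau^0_\beta$ equal $t_i$ on the $i$-th interval and $0$ outside $[-1,1]$. Let $\tau_\beta$ be the convolution of $\tau^0_\beta$ with $\delta^{-1}\varphi(\cdot/\delta)$, where $\varphi\ge0$ is a mollifier supported in $(-1,1)$ with $\int|\varphi'|\le4$. Then $\tau_\beta$ is a shear, and it depends continuously on $\beta$. It agrees with $\tau^0_\beta$ outside the $\delta$-neighborhood $I_\beta$ of the endpoints of the intervals, of which at most $2k+2$ are distinct. Thus $I_\beta$ is thin, and the integral in the statement is at most $5(2k+1)\delta\ell\le1$.
\end{proof}

\section{Approximate symmetry}\label{sec:sym}

\begin{lemma}[The potential is negligible at critical points]\label{pot}
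There is a constant $C_1$ such that, for $s\in[1/K,K]$, every critical point $u$ of $P_s$ with $P_s(u)\le\ell$ satisfies
\[
s\,\partial_sP_s(u)=\frac s{\pi\ell\eps^2}\int_MW_0(u)\le C_1\eta\,P_s(u).
\]
\end{lemma}
\begin{proof}
The map $u$ solves \eqref{eq} with $\mu=-2\ell^{19}(\Phi(u)-\phi)$, so $|\mu|\le\ell^{11}$. For $|z|\ge2$ we have $\nabla W_0(z)\cdot z=12|z|^2$. Evaluating \eqref{mod} at a maximum point of $|u|$ therefore gives $|u|<2$. The interpolation inequality $\|\nabla u\|_\infty^2\le C\|u\|_\infty(\|\Delta u\|_\infty+\|u\|_\infty)$ and \eqref{eq} then give $|\nabla u|\le C/\eps$. Put
\[
f=1-|u|^2,\qquad V=s\eps^{-2}f^2,\qquad\mathsf e=\tfrac12|\nabla u|^2+V .
\]
Then $\int_M\mathsf e\le\pi\ell^2$, and it suffices to prove $\int_MV\le C\eta\int_M\mathsf e$.

\emph{Step 1: the set $\{|f|\le1/\ell\}$.} By \eqref{mod},
\[
-\tfrac12\Delta f+4s\eps^{-2}|u|^2f=|\nabla u|^2+\mu\,u\cdot iXu .
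\]
Multiply by $\tilde f=\max(-1/\ell,\min(f,1/\ell))$ and integrate. Since $\nabla f\cdot\nabla\tilde f\ge0$ and $f\tilde f\ge\tilde f^2$, Young's inequality gives
\[
\frac{2s}{\eps^2}\int_M|u|^2\tilde f^2\le\Big(\frac1\ell+C\eps^2\mu^2\Big)\int_M|\nabla u|^2 .
\]
Hence $\int_{\{|f|\le1/\ell\}}V\le C\ell^{-1}\int_M\mathsf e$.

\emph{Step 2: the set $\{|f|>1/\ell\}$.} Let $p$ be a point of this set, and put $m(r)=\int_{B(p,r)}\mathsf e$ and $v(r)=\int_{B(p,r)}V$. By the gradient bound, $|f|\ge1/(2\ell)$ on $B(p,c\eps/\ell)$. With $r_1=\ell^{-11}$ we thus have
\begin{equation}\label{dens}
\eps^{2-N}m(\eps)\ge c\ell^{-N-2},\qquad r_1^{2-N}m(r_1)\le\pi\ell^{11N}.
\end{equation}
The stress-energy tensor $\mathsf T=\mathsf e\,g-\dd u^1\otimes\dd u^1-\dd u^2\otimes\dd u^2$ has trace $(N-2)\mathsf e+2V$. By \eqref{eq}, $\operatorname{div}\mathsf T=-\mu\,iXu\cdot\dd u$, so $|\operatorname{div}\mathsf T|\le C|\mu|\mathsf e$. Let $Y=\frac12\nabla\operatorname{dist}(p,\cdot)^2$, so that $\nabla Y=g+O(r^2)$ on $B(p,r)$. The divergence theorem for $\mathsf T(Y,\cdot)$ on $B(p,r)$ gives
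\[
rm'(r)\ge(N-2)m(r)+2v(r)-C(r^2+|\mu|r)\,m(r).
\]
Divide by $rm(r)$, integrate over $[\eps,r_1]$ and use \eqref{dens}:
\[
2\int_\eps^{r_1}\frac{v(r)}{m(r)}\frac{\dd r}r\le\log\frac{r_1^{2-N}m(r_1)}{\eps^{2-N}m(\eps)}+C\le C\log\ell .
\]
As $\log(r_1/\eps)\ge\ell/2$, there is $r_p\in[\eps,r_1]$ with $v(r_p)\le C\eta\,m(r_p)$. By Besicovitch's covering theorem on $M$ \cite[2.8.9 and 2.8.14]{Fed}, the set $\{|f|>1/\ell\}$ is covered by a subfamily of the closed balls $\overline B(p,r_p)$ with bounded overlap. Summing over this subfamily gives $\int_{\{|f|>1/\ell\}}V\le C\eta\int_M\mathsf e$.
\end{proof}

\begin{proposition}[Deformation into the constraint]\label{Pi}
There are a constant $C_0$ and a continuous map $\Pi\colon[0,1]\times\{P\le\ell/4\}\to H$ such that $\Pi_0u=u$, $\Pi_1u\in\X$ and, for all $t$ and $R$,
\[
\max\big\{P(\Pi_tu),\,E^R_\eps(\Pi_1u)\big\}\le P(u)+C_0\eta\,(1+P(u)).
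\]
\end{proposition}
\begin{proof}
We concatenate four deformations, each continuous in $u$.

\emph{Step 1: strengthening the potential.} There is $\kappa>0$, depending on $\eps$, such that for all $s\in[1/K,K]$
\[
P_s(u)\le\ell\ \text{ and }\ \|\nabla P_s(u)\|\le\kappa\quad\Longrightarrow\quad s\,\partial_sP_s(u)\le2C_1\eta\,P_s(u).
\]
Otherwise Lemmas~\ref{PS} and~\ref{pot} would give a critical point with $P_s(u)=0$. This is impossible, since constant maps have zero momentum. Now solve
\[
u'(s)=-K\ell\kappa^{-2}\,\nabla P_s(u(s)),\qquad u(1/K)=u .
\]
As long as $P_s(u(s))\le\ell$, we have $\partial_sP_s\le P_s/s\le K\ell$. Distinguishing whether or not $\|\nabla P_s\|\le\kappa$, we get
\[
\frac{\dd}{\dd s}P_s(u(s))=\partial_sP_s-K\ell\kappa^{-2}\|\nabla P_s\|^2\le\frac{2C_1\eta}s\,P_s(u(s)).
\]
Hence $P_s(u(s))\le K^{4C_1\eta}P(u)\le(1+C\eta)P(u)\le\ell/2$. In particular the solution stays in a bounded set and exists up to $s=K$. Put $u_1=u(K)$.

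In the remaining steps we estimate $P_K^{1/2}$, which is the Euclidean norm of the pair $(G_K^{1/2},\ell^9|\Phi-\phi|)$.

\emph{Step 2: truncation.} Follow $T_tu_1$ up to $u_2=T_1u_1\in\D$. By Lemma~\ref{prod}(i), $P_K^{1/2}$ increases by at most $C\eps\ell^{11}$. In particular $P_K(u_2)\le\ell$.

\emph{Step 3: inserting a small ring.} The number $\sigma=\phi-\Phi(u_2)$ satisfies $|\sigma|\le\ell^{-8}$, so $G_K(v_{t\sigma,0})^{1/2}\le C\ell^{-2}$. Follow $u_2v_{t\sigma,0}$ up to $u_3=u_2v_{\sigma,0}$. By Lemma~\ref{prod}(ii), $G_K^{1/2}$ increases by at most $C\ell^{-2}$, and
\[
\Phi(u_2v_{t\sigma,0})-\phi=-(1-t)\sigma+O(\eps\ell^{-1/2}).
\]
Thus $P_K^{1/2}$ increases by at most $C\ell^{-2}$, and $|\Phi(u_3)-\phi|\le C\eps\ell^{-1/2}$.

\emph{Step 4: dilation.} The number $\theta=(\phi/\Phi(u_3))^{1/2}$ satisfies $|\theta-1|\le C\eps\ell^{-1/2}$. Follow the segment from $u_3$ to $u_4=\theta u_3\in\X$. Along it $|\Phi-\phi|$ does not increase. By Lemma~\ref{prod}(iii), $G_K^{1/2}$ increases by at most $C/\ell$.

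Throughout Steps 2--4 we have $P_K^{1/2}\le(1+C\eta)P(u)^{1/2}+C/\ell$. Since $P\le P_s$ for all $s$ and $|u_4|\le2$, the claim follows from \eqref{sand}.
\end{proof}

\section{The widths}\label{sec:wid}

For $k\ge0$ define
\[
\gamma_k=\inf\Big\{\max_{Z_k}P\circ h\ :\ h\colon Z_k\to H\text{ is continuous and equivariant}\Big\}.
\]

\begin{proposition}[Growth and gaps]\label{widths}
There are constants $c_2,C_2>0$ such that $\gamma_0\le C_2$ and, for $0\le k\le\ell$,
\begin{itemize}
\item[(i)] $\gamma_k\ge c_2k^{2/N}$;
\item[(ii)] $\gamma_{k+1}\le\gamma_k+C_2$ whenever $\gamma_k<\sqrt\ell$.
\end{itemize}
\end{proposition}
\begin{proof}
First, $\gamma_0\le P(v_{\phi,0})\le C$ by Lemma~\ref{ring}.

(i) Let $k\ge1$, and take $k$ disjoint coordinate cubes $Q_1,\dots,Q_k$ of side $r=ck^{-1/N}$ in the flow box. Let $\Theta_i(u)$ be the value of the map $\Theta$ of Lemma~\ref{phase} on $u|_{Q_i}$, rescaled to the unit cube. By Lemma~\ref{BU}, the image of any admissible $h$ contains a map $u$ with $\Theta_i(u)=0$ for all $i$. Since $k\le\ell$, we have $|\log(\eps/r)|\ge\ell/2$. Lemma~\ref{phase}, applied with $\eps/r$, gives $\int_{Q_i}e(u)\ge cr^{N-2}$. Hence $P(u)\ge ckr^{N-2}\ge c_2k^{2/N}$.

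(ii) We begin with an observation. Let $u,v\in\D$ and $\Omega\subset M$ satisfy
\[
G(u)\le2\sqrt\ell,\qquad G(v)\le C,\qquad\int_\Omega e(u)\le1,\qquad\int_{M\setminus\Omega}e(v)\le C\eta .
\]
By Lemma~\ref{prod}(ii) and the Cauchy--Schwarz inequality on $\Omega$ and on its complement,
\begin{equation}\label{add}
G(uv)\le G(u)+G(v)+2G(v)^{1/2}+2\big(C\eta\,G(u)\big)^{1/2}\le G(u)+C'.
\end{equation}

Choose an admissible $h$ with $\max P\circ h\le\min(\sqrt\ell,\gamma_k+1)$. For $(b,b_*)\in Z_k\times\Sp^3=Z_{k+1}$, let $\beta$ be its class in $B_{k+1}$ and put $u=T_1h(b)$. The density $e(u)$ depends only on $\beta$. Apply Lemma~\ref{select} to it, with the functions $\alpha,\xi$ and the values $a(b_*)$ of Lemma~\ref{sweep}. This gives shears $\tau_\beta$ such that, by \eqref{add}, the map $u'=u\,w_{b_*,\tau_\beta}$ satisfies $G(u')\le G(u)+C$.

The density $e(u')$ and the number $\sigma_\beta=-\Phi(w_{b_*,\tau_\beta})\in[-A,A]$ again depend only on $\beta$. Apply Lemma~\ref{select} to $e(u')$, now with $\alpha=y$, $\xi=x_1$ and $a_\beta=0$. This gives shears $\tilde\tau_\beta$ such that, by Lemma~\ref{ring} and \eqref{add}, the map
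\[
h'(b,b_*)=u'\,v_{\sigma_\beta,\tilde\tau_\beta}
\]
satisfies $G(h'(b,b_*))\le G(h(b))+C$. The map $h'$ is continuous and equivariant on $Z_{k+1}$. By Lemma~\ref{prod} and the choice of $\sigma_\beta$, we have $|\Phi(h'(b,b_*))-\Phi(h(b))|\le C\eps\ell^2$. So the penalty term in $P$ increases by at most $C\eps\ell^{12}$, and $\max P\circ h'\le\gamma_k+C_2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Given $\eps$, fix $R$ according to Lemma~\ref{apriori} with $L=\ell$. None of the constants of Sections~\ref{sec:test}--\ref{sec:wid} depends on $R$.

\begin{lemma}[Pushing down an equivariant family]\label{push}
Let $0\le\Lambda_1<\Lambda_2\le\ell/4$ and $\omega=C_0\eta(1+\Lambda_2)$. Suppose that $E^R_\eps|_{\X}$ has no critical value in $[\Lambda_1,\Lambda_2]$. If $\gamma_k+(2k+1)\omega<\Lambda_2$, then $\gamma_k\le\Lambda_1+2k\omega$.
\end{lemma}
\begin{proof}
Apply first the deformation $\Pi$ of Proposition~\ref{Pi}, and then the negative gradient flow of $E^R_\eps|_{\X}$. Since $P\le E^R_\eps$ on $\X$, we obtain a continuous map $\Gamma\colon[0,1]\times\{P\le\Lambda_2-\omega\}\to H$ with
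\begin{equation}\label{Gamma}
\Gamma_0u=u,\qquad P(\Gamma_tu)\le P(u)+\omega,\qquad P(\Gamma_1u)\le\Lambda_1 .
\end{equation}
This map need not be equivariant.

Choose an admissible $h$ such that $m=\max P\circ h$ satisfies $m+(2k+1)\omega\le\Lambda_2$. Triangulate $B_k$, and let $Z^j\subset Z_k$ be the preimage of the $j$-skeleton. For $j=0,\dots,2k$ we construct homotopies of equivariant maps $\mathcal H_j\colon[0,1]\times Z^j\to H$ such that
\[
\mathcal H_j(0,\cdot)=h,\qquad P\circ\mathcal H_j\le m+(j+1)\omega,\qquad P\circ\mathcal H_j(1,\cdot)\le\Lambda_1+j\omega .
\]
The map $\mathcal H_{2k}(1,\cdot)$ is then admissible for $\gamma_k$, which proves the lemma.

Let $S$ be a $j$-simplex, and fix a continuous section of $Z_k\to B_k$ over $S$. Equivariant maps over $S$ correspond to arbitrary maps on this section, and $P$ is phase invariant. So it suffices to define $\mathcal H_j$ on $[0,1]\times S$. For $j=0$ we take $\Gamma_t\circ h$.

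For $j\ge1$, the maps $h$ and $\mathcal H_{j-1}$ define a map $\varphi$ on the $j$-disk
\[
\mathcal C=(\{0\}\times S)\cup([0,1]\times\partial S).
\]
We have $P\circ\varphi\le m+j\omega\le\Lambda_2-\omega$ on $\mathcal C$, and $P\circ\varphi\le\Lambda_1+(j-1)\omega$ on $\partial\mathcal C=\{1\}\times\partial S$. Define $\psi(t,z)=\Gamma_t(\varphi(z))$ on $[0,1]\times\mathcal C$. By \eqref{Gamma}, $P\circ\psi\le m+(j+1)\omega$ everywhere, and $P\circ\psi\le\Lambda_1+j\omega$ on the $j$-disk
\[
\mathcal C'=(\{1\}\times\mathcal C)\cup([0,1]\times\partial\mathcal C).
\]
Both $[0,1]\times S$ and $[0,1]\times\mathcal C$ are $(j+1)$-balls. The boundary of the first is the union of the disks $\mathcal C$ and $\{1\}\times S$. The boundary of the second is the union of the disks $\{0\}\times\mathcal C$ and $\mathcal C'$. By coning twice, the identification of $\mathcal C$ with $\{0\}\times\mathcal C$ extends to a homeomorphism of the two balls that maps $\{1\}\times S$ onto $\mathcal C'$. Composing $\psi$ with this homeomorphism gives the required extension of $\varphi$ to $[0,1]\times S$.
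\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0\le\Lambda\le\kappa\,\eta^{-2/(N+2)}$, where $\kappa\in(0,1)$ is to be chosen. For small $\eps$ we have $\Lambda+1<\sqrt\ell$, and the integer $k_1=\lceil((\Lambda+1)/c_2)^{N/2}\rceil$ is at most $\ell$. By Proposition~\ref{widths}(i), $\gamma_{k_1}\ge\Lambda+1$. Let $k\le k_1$ be the least index with $\gamma_k\ge\Lambda+1$. By Proposition~\ref{widths}(ii), or by the bound on $\gamma_0$ if $k=0$,
\[
\Lambda+1\le\gamma_k\le\Lambda+1+C_2 .
\]
Take $\Lambda_1=\Lambda$ and $\Lambda_2=\Lambda+2+C_2\le\ell/4$, and define $\omega$ as in Lemma~\ref{push}. If $\kappa$ and $\eps$ are small enough, then
\[
(2k+1)\omega\le C\eta\,(1+\Lambda)^{(N+2)/2}<1 .
\]
Therefore $\gamma_k+(2k+1)\omega<\Lambda_2$ and $\gamma_k>\Lambda_1+2k\omega$. By Lemma~\ref{push}, $E^R_\eps|_{\X}$ has a critical value in $[\Lambda_1,\Lambda_2]$. By Lemma~\ref{apriori}, the corresponding critical point is a solution with momentum $\phi$ and the same energy. This proves the first assertion with $C^*=\max(2+C_2,1/\kappa)$. Taking $\Lambda=0,2C^*,4C^*,\dots$ gives the second.
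\end{proof}

\section{Proof of Theorem~\ref{inf}}\label{sec:inf}

Here $\eps\in(0,1)$ is fixed, and the constants may depend on it but not on $R$.

\begin{proof}[Proof in case \textup{(a)}]
The cyclic group $\Z_m\subset\Sp^1$ acts isometrically on $\X$ and preserves $E^R_\eps$. Fix $k\ge1$. Take smooth maps $f_0,\dots,f_k\in\X$ with disjoint supports, for instance real multiples of $\chi_ie^{\pm iy}$, where the $\chi_i$ are cutoff functions in the flow box. Then $h_0(b)=\sum_ib_if_i$ maps $\Sp^{2k+1}\subset\C^{k+1}$ into $\X$. Choose $R\ge\max_i\|f_i\|_\infty$ according to Lemma~\ref{apriori}, with $L=\max E_\eps\circ h_0$.

Let $d_k\le L$ be the infimum of $\max E^R_\eps\circ h$ over all continuous $\Z_m$-equivariant maps $h\colon\Sp^{2k+1}\to\X$. The gradient flow is equivariant, so $d_k$ is a critical value by Lemma~\ref{PS}. It is therefore the energy of a solution with momentum $\phi$.

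Every continuous $\Z_m$-equivariant map $\Sp^{2k+1}\to\C^k$ has a zero \cite{Dold}. So the image of each $h$ contains a map $u$ that is orthogonal in $L^2(M,\C)$ to the first $k$ eigenfunctions of $-\Delta$. If $\nu_{k+1}$ denotes the next eigenvalue, then
\[
|\phi|\le C\|u\|_{2}\|\nabla u\|_{2}\le C\nu_{k+1}^{-1/2}\|\nabla u\|_{2}^2 .
\]
Hence $d_k\ge c\nu_{k+1}^{1/2}\to\infty$.
\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
The closure of the flow of $X$ in the isometry group of $M$ is a torus $\mathbb T^r$ that preserves $X$. Let $Y_1,\dots,Y_r$ be the generators of its circle factors, and write $X=\sum_ja_jY_j$. Each $u\in H$ has an orthogonal decomposition $u=\sum_{\kappa\in\Z^r}u_\kappa$ with $Y_ju_\kappa=i\kappa_ju_\kappa$, and
\[
2\pi\Phi(u)=\sum_\kappa\langle a,\kappa\rangle\|u_\kappa\|_2^2,\qquad
\sum_\kappa|\kappa|^2\|u_\kappa\|_2^2=\sum_j\|Y_ju\|_2^2\le C\|\nabla u\|_2^2 .
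\]
Let $H_n$ be the space of maps invariant under the $n$-torsion subgroup of $\mathbb T^r$. Such maps contain only weights $\kappa\in n\Z^r$, for which $|\kappa|\le|\kappa|^2/n$. Hence $E^R_\eps\ge cn$ on $H_n\cap\X$.

As $X\not\equiv0$, there is a smooth $f\ne0$ of pure weight $\kappa$ with $\langle a,\kappa\rangle\ne0$. A multiple $u_*$ of $f^n$ or of $\bar f^n$ lies in $H_n\cap\X$. Choose $R\ge\|u_*\|_\infty$ according to Lemma~\ref{apriori}, with $L=E_\eps(u_*)$. Since $\Phi$ is weakly sequentially continuous, $E^R_\eps$ has a minimizer on $H_n\cap\X$. At points of $H_n$ the gradients of $E^R_\eps$ and $\Phi$ lie in $H_n$, so the minimizer is a critical point of $E^R_\eps|_{\X}$. It is a solution with momentum $\phi$ and energy at least $cn$, and $n$ is arbitrary.
\end{proof}

\appendix
\section{The phase of a map with small energy}\label{app}

\begin{lemma}\label{phase}
Let $Q=[0,1]^N$. There are $c_0,\eps_0>0$ and a continuous map $\Theta\colon W^{1,2}(Q,\C)\to\C$, with $\Theta(\zeta u)=\zeta\Theta(u)$ for $\zeta\in\Sp^1$, such that for $\eps<\eps_0$
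\[
\Theta(u)=0\quad\Longrightarrow\quad\int_Q\big(|\nabla u|^2+\eps^{-2}W_0(u)\big)\ge c_0|\log\eps| .
\]
\end{lemma}
\begin{proof}
Extend $u$ by even reflections to the torus $\mathbb T=\R^N/(2\Z)^N$, and put $\hat u=u/\max(|u|,\frac12)$. Let $\varphi\in W^{1,2}(\mathbb T)$ be the solution of $\Delta\varphi=\operatorname{div}j(\hat u)$ with mean zero. Define
\[
\Theta(u)=\int_{\mathbb T}\hat u\,e^{-i\varphi}.
\]
This map is continuous. It commutes with phase rotations because $j(\zeta\hat u)=j(\hat u)$.

Suppose that the conclusion fails. Then there are $\eps_n\to0$ and maps $u_n$ with $\Theta(u_n)=0$ and energy $o(\ell_n)$, where $\ell_n=|\log\eps_n|$. The sets $A_n=\{|u_n|<\frac12\}$ have measure at most $C\eps_n^2\ell_n$. We have $|\hat u_n|\le1$ and $|\nabla\hat u_n|\le2|\nabla u_n|$ on $\mathbb T$, and $|\hat u_n|=1$ outside $A_n$. So the maps $\hat u_n$, viewed as periodic maps on a large ball, satisfy the hypothesis of Theorem~\ref{JS} with $L=0$. Since $W^{1,2N}\subset C^{0,1/2}$, it follows that $J(\hat u_n)\to0$ in $W^{-1,q}(\mathbb T)$ for $q=2N/(2N-1)$.

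The field $F_n=j(\hat u_n)-\nabla\varphi_n$ is divergence-free, and $\dd F_n=2J(\hat u_n)$. It has mean zero, because the $i$-th component of $j(\hat u_n)$ is odd in $x_i$. The Calder\'on--Zygmund inequality on $\mathbb T$ gives
\[
\|F_n\|_{L^q}\le C\|J(\hat u_n)\|_{W^{-1,q}}\to0 .
\]
Put $v_n=\hat u_ne^{-i\varphi_n}$. Almost everywhere outside $A_n$ we have $|\nabla v_n|=|F_n|$. Moreover,
\[
\int_{A_n}|\nabla v_n|\le|A_n|^{1/2}\big(\|\nabla\hat u_n\|_2+\|\nabla\varphi_n\|_2\big)\le C\eps_n\ell_n .
\]
Thus $\nabla v_n\to0$ in $L^1$. Since $v_n$ has mean zero, Poincar\'e's inequality gives $v_n\to0$ in $L^1$. This contradicts the fact that $|v_n|=1$ outside $A_n$.
\end{proof}

\end{document}
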